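# The exact cost of skyrmions on the triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briani, Cicalese and Kreutz proved that the lattice baby Skyrme energy Γ-converges to a sum of point energies $\psi(d)$, given by an unevaluated cell formula. We solve this cell problem. For $|d|\ge2$ we find $\psi(d)$ in closed form, and we identify $\psi(\pm1)$ with the value of an explicit convex scalar problem. The energy per unit degree is minimal exactly at the multiples of three. We also extend the Γ-convergence theorem to all bounded field strengths, including zero field.

## 1. Introduction

### 1.1 Setting

Let $\mathcal L$ be the triangular lattice with unit spacing and let $n=(0,0,1)$. A *spin field* is a map $u:\mathcal L\to\mathbb S^2$ equal to $n$ at all but finitely many sites. Put
$$H(u)=\sum_{\text{edges }ij}|u_i-u_j|^2,\qquad Z(u)=\sum_i|u_i-n|^2 .$$
The energy of [BCK] is $E=H+3Z$. (It is written there as a sum over triangles with weight $\frac12$. Each edge lies in two triangles and each site in six.)

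We recall the charge defined in [BCK, §5]. An edge $ij$ is *antipodal* if $u_i=-u_j$. Gluing lattice triangles along antipodal edges partitions the plane into *regions*. Let $K_R$ be the convex cone generated by the spins of a region $R$. If $K_R$ is a plane, let $S_R$ be either of the two hemispheres it bounds. Otherwise let $S_R=K_R\cap\mathbb S^2$. Put $c_R=\pm\operatorname{area}(S_R)$, with the plus sign when the geodesic polygon traced by $u$ along the positively oriented boundary of $R$ runs positively around $S_R$.

An *admissible charge* of $u$ is a measure $\mu=\sum_Rc_R\delta_{x_R}$ with $x_R\in\operatorname{int}R$. We say that $u$ *admits degree* $d\in\mathbb Z$ if it has an admissible charge with $\mu(\mathbb R^2)=4\pi d$. For $h\ge0$ define
$$\psi_h(d)=\inf\{H(u)+hZ(u):\ u\text{ admits degree }d\},\qquad \psi=\psi_3 .$$
After rescaling, $\psi$ is the cell formula of [BCK].

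### 1.2 Previous results

Berg and Lüscher [BL] defined the charge for non-exceptional fields, where no choice is involved. The general definition is due to Briani, Cicalese and Kreutz. They proved [BCK, Theorems 3.3 and 3.4] that on $\varepsilon\mathcal L$, at the fixed field $h=3$, charges of bounded energy subconverge to measures $4\pi\sum d_l\delta_{x_l}$, and that the energies Γ-converge to $\sum\psi(d_l)$. They do not evaluate $\psi$, and they leave the optimal degree of minimizers as an open question. To our knowledge, no value $\psi(d)$ with $d\ne0$ was known.

On the square lattice, charged fields are known to be able to cost less than the continuum bound [BL, Lü]. Ward [W] restored that bound by changing the interaction, using an area estimate for each triangle. Neither result gives the minimal Heisenberg energy as a function of the degree.

### 1.3 New results

Fix an edge $cc'$ and let $i\mapsto i^*$ be the reflection in its perpendicular bisector. Let $\Theta$ be the set of finitely supported $\theta:\mathcal L\to\mathbb R$ with $\theta_{i^*}=-\theta_i$, $\theta_c=\pi/2$, and $0\le\theta_i\le\pi/2$ on the side of $c$. Define
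$$\beta=\inf_{\theta\in\Theta}\ \sum_{\text{edges }ij}\bigl(2-2\cos(\theta_i-\theta_j)\bigr)+3\sum_i(2-2\cos\theta_i).$$
This problem is convex in the variables $\sin^2\theta_i$, because $\sqrt{st}$ is concave.

**Theorem 1.** *The cell formula of* [BCK] *is*
$$\psi(d)=\begin{cases}8|d|+12\lceil |d|/3\rceil,& |d|\notin\{1,2,4\},\\ \beta,&|d|=1,\\ 36,&|d|=2,\\ 64,&|d|=4,\end{cases}$$
*and $34.96<\beta<35.11$.*

The first line comes from two topological inequalities that are sharp simultaneously.

**Theorem 2.** *If $u$ admits degree $d$, then*
$$H(u)\ge8|d|,\qquad Z(u)\ge4\lceil|d|/3\rceil .$$
*For every $h\ge0$ and $|d|\notin\{1,2,4\}$ we have $\psi_h(d)=8|d|+4h\lceil|d|/3\rceil$.*

Theorem 1 answers the question of the optimal degree for the lattice limit functional.

**Corollary 3.** *We have $\psi(d)\ge12|d|$, with equality exactly when $3\mid d$. Fix $D\ge1$ and minimize $\sum\psi(d_l)$ over nonzero integers with $\sum d_l=D$. If $D\in\{1,2,4\}$, the only minimizer is a single atom. Otherwise the minimizers are exactly the families with all $d_l\in\{3,5,6,7,\dots\}$ and $\sum\lceil d_l/3\rceil=\lceil D/3\rceil$.*

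*Proof.* The function $8|d|+12\lceil|d|/3\rceil$ is subadditive, and it is strictly below $\psi(d)$ exactly when $|d|\in\{1,2,4\}$. Two atoms cost at least $2\beta>64$. ∎

Our last result removes the restriction to a fixed field. Let $\Omega\subset\mathbb R^2$ be bounded and open, and let $h_\varepsilon\ge0$ satisfy
$$h_\varepsilon\to h\in[0,\infty),\qquad h_\varepsilon/\varepsilon^2\to\lambda\in[0,\infty].$$
If $\lambda<\infty$, assume that $\Omega$ is Lipschitz.

Let $X_\varepsilon$ consist of the pairs $(u,\mu)$ where $u$ is a spin field on $\varepsilon\mathcal L$, $\mu$ is an admissible charge of $u$, and $u=n$ on every triangle not contained in $\Omega$ (as in [BCK, §5.1]). Write $\hat u$ for the piecewise affine interpolant and $q(v)=v\cdot\partial_1v\times\partial_2v$. Let $X$ consist of the pairs $(v,\mu)$ with
$$v\in n+H^1_0(\Omega;\mathbb R^3),\quad|v|=1,\quad\mu=q(v)\,dx+4\pi\sum_{l=1}^Nd_l\delta_{x_l},$$
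where $d_l\in\mathbb Z$, the $x_l\in\Omega$ are distinct, and $v\equiv n$ if $\lambda=\infty$. With $\infty\cdot0=0$, set
$$\mathcal E(v,\mu)=\int_\Omega\Bigl(\sqrt3\,|\nabla v|^2+\frac{2\lambda}{\sqrt3}|v-n|^2\Bigr)dx+\sum_l\psi_h(d_l).$$
Convergence $(u_\varepsilon,\mu_\varepsilon)\to(v,\mu)$ means $\hat u_\varepsilon\to v$ in $L^2(\Omega)$ and $\mu_\varepsilon\to\mu$ weakly\* in $\Omega$.

**Theorem 4.** *Sequences in $X_\varepsilon$ with $H+h_\varepsilon Z$ bounded subconverge to elements of $X$. The functionals $H+h_\varepsilon Z$ on $X_\varepsilon$ Γ-converge to $\mathcal E$.*

The case $h_\varepsilon\equiv3$ is the theorem of [BCK]. At zero field, an atom with $|d|\notin\{1,2,4\}$ costs exactly $8|d|$, whereas the continuum bound for $\sqrt3\int|\nabla v|^2$ is $8\sqrt3\pi|d|$.

**Scope.** We have no closed form for $\beta$, and we treat $|d|\in\{1,2,4\}$ only at the field $h=3$ of [BCK]. Our lower bounds also hold for the non-exceptional fields of [BL]. The matching constructions use hemispherical triangles, which [BCK] allow and [BL] exclude, so we do not claim sharpness in that smaller class.

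## 2. Geometry of the charge

Fix a spin field $u$ and an admissible charge of degree $d$. Reflecting the spins in a plane containing $n$ reverses the degree and preserves $H$ and $Z$, so we may assume $d\ge0$. Write
$$\rho_i=|u_i-n|,\qquad y_i=|u_i+n|,\qquad H_T=\tfrac12\sum_{ij\subset T}|u_i-u_j|^2 .$$
Thus $\rho_i^2+y_i^2=4$ and $H=\sum_TH_T$.

If $0$ lies in the convex hull of unit vectors $x_1,\dots,x_N$, then
$$|x_1+\dots+x_N|\le N-2. \tag{1}$$
Indeed, write $\sum t_lx_l=0$ with $t_l\ge0$ and $\max t_l=1$. The triangle inequality gives $\sum t_l\ge2$, and $\sum x_l=\sum(1-t_l)x_l$.

### 2.1 From regions to triangles

We attach to each oriented edge $e=ij$ a shortest arc $\gamma_e$ from $u_i$ to $u_j$, which is reversed when $e$ is reversed. Only antipodal edges require a choice.

A triangle has at most two antipodal edges. So a region with several triangles is a cycle or a path of triangles, and all its antipodal edges carry the same pair $\pm a$. In a cycle no other spin occurs, and we use one arbitrary semicircle for all these edges. In a path the only other spins are the third spins $a_1,a_2\ne\pm a$ of the two end triangles, and we use the semicircle through $a_1$.

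If $u_i\ne u_j$, let $m_e$ be the midpoint of $\gamma_e$ and let $L_e$ be the open hemisphere to its left. Orient each triangle $T$ counterclockwise and let $\gamma_T$ be the sum of its three arcs, as a 1-chain. Call $T$ *null* if $\gamma_T=0$. Its arcs then lie on one great circle, and we put $S_T=\emptyset$, $\sigma_T=0$.

A non-null triangle $T$ is of one of two kinds.

- It is a region $R$ by itself, and its spins are linearly independent or generate a plane as a cone. Then $S_R$ is a spherical triangle or a hemisphere.
- It is the end triangle containing $a_2$ of a path $R$ in which $a_1,a_2$ lie on different semicircles. Then $S_R$ is a lune of angle at most $\pi$ between these semicircles, and the other triangles of $R$ are null.

In both cases $\gamma_T$ is the polygon traced along $\partial R$. Let $S_T$ be the interior of $S_R$ and let $\sigma_T$ be the sign of $c_R$. The three spins of $T$ are distinct, and
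$$\gamma_T=\sigma_T\,\partial S_T,\qquad S_T=\bigcap_{e\subset\partial T}\sigma_TL_e. \tag{2}$$
If these spins are linearly dependent, their convex hull contains $0$.

Put $A_T=\sigma_T\operatorname{area}(S_T)$, so that $c_R=\sum_{T\subset R}A_T$. Since $\sum_T\gamma_T=0$, the jumps of $\sum_T\sigma_T1_{S_T}$ cancel, and this function is constant almost everywhere. Integrating it gives
$$\sum_T\sigma_T1_{S_T}(p)=d\qquad\text{for a.e. }p\in\mathbb S^2. \tag{3}$$

**Lemma 5.** *For every triangle, $|A_T|\le\frac\pi2H_T$.*

*Proof.* Since $|A_T|\le2\pi$, we may assume that $H_T<4$ and that $T$ is non-null. Let $u_1,u_2,u_3$ be its spins. As $H_T=\frac12(9-|u_1+u_2+u_3|^2)$, inequality (1) shows that they are linearly independent. The classical area formula (see [BL]) reads
$$\tfrac12A_T=\arg\bigl(4-H_T+\mathrm i\det(u_1,u_2,u_3)\bigr), \tag{4}$$
where we used $1+\sum_{i<j}u_i\cdot u_j=4-H_T$. Hence $|A_T|<\pi$, which suffices if $H_T\ge2$. If $H_T<2$, use $|\det|\le|u_2-u_1||u_3-u_1|\le H_T$ to get $|A_T|\le2H_T/(4-H_T)\le H_T$. ∎

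**Lemma 6.** *If $p\in S_T$, then $m_e\cdot p\ge0$ for some edge $e$ of $T$.*

*Proof.* Parametrize $\partial S_T$ positively by arclength, as $x(s)$. On each arc $x''=-x$, so
$$\sum_{e=ij}|u_i-u_j|\,m_e=\int x\,ds=\sum_{\text{vertices}}(x'_+-x'_-).$$
At a vertex with turning angle $\phi\in[0,\pi)$ we have $x'_+-x'_-=\tan(\phi/2)(\nu_++\nu_-)$. Here $\nu_\pm=x\times x'_\pm$ are centres of hemispheres in (2), so $\nu_\pm\cdot p>0$. Take the scalar product with $p$. ∎

### 2.2 A family of marked triangles

Call a triangle $ijk$ *trapping* if $0\in\operatorname{conv}\{u_i,u_j,u_k,n\}$. Call an edge $ij$ *heavy* if $(u_i+u_j)\cdot n\le0$. This is equivalent to $\rho_i^2+\rho_j^2\ge4$, and to $\rho_j\ge y_i$.

**Lemma 7.** *Let $d\ge1$. There is a family $\mathcal F$ of at least $d$ pairwise edge-disjoint trapping triangles, each with one marked heavy edge, which has the following property.*

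**(N)** *If $|\mathcal F|=d$ and all three neighbours of a triangle $T_0$ belong to $\mathcal F$, then $T_0$ has an unmarked edge $ij$ with $\rho_i^2+\rho_j^2\le4$.*

*Proof.* Remove the finitely many great circles $\partial L_e$ and $m_e^\perp$ from $\mathbb S^2$. Choose a component $\mathcal C$ of the remainder whose closure contains $-n$. For $p\in\mathcal C$ let
$$\mathcal F=\{T:\ \sigma_T=1,\ p\in S_T\}.$$
This family does not depend on $p\in\mathcal C$, and $|\mathcal F|\ge d$ by (3). Adjacent triangles orient their common edge oppositely, so by (2) they cannot both belong to $\mathcal F$.

For $T=ijk\in\mathcal F$, either $p$ lies in the cone generated by its spins or $0$ lies in their convex hull. In both cases $0\in\operatorname{conv}\{u_i,u_j,u_k,-p\}$. Using Lemma 6, mark an edge $e=ij$ of $T$ with $m_e\cdot p>0$. Since $u_i+u_j=|u_i+u_j|\,m_e$, we have $(u_i+u_j)\cdot p\ge0$. Letting $p\to-n$ in $\mathcal C$ shows that $T$ is trapping and $e$ is heavy.

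In the situation of (N), $p\in-L_e$ for all three edges of $T_0$. Thus $\int_{\gamma_{T_0}}p\cdot(x\times dx)<0$, and $T_0$ is non-null. If $\sigma_{T_0}=-1$, then $p\in S_{T_0}$ by (2), which contradicts (3) because $|\mathcal F|=d$. Hence $\sigma_{T_0}=1$ and $-p\in S_{T_0}$. By Lemma 6, some edge $e=ij$ of $T_0$ has $m_e\cdot p<0$. This edge is unmarked, and letting $p\to-n$ gives $(u_i+u_j)\cdot n\ge0$. ∎

A site lies in at most three members of $\mathcal F$, and hence on at most three marked edges. Two sites lie in at most one common member.

## 3. Proof of Theorem 2

**The exchange bound.** Summing Lemma 5 gives $H\ge\frac2\pi\cdot4\pi d=8d$.

**The Zeeman bound.** Let $d\ge1$. The numbers $f_i=\rho_i^2/4\in[0,1]$ satisfy $f_i+f_j\ge1$ on marked edges. We use the standard half-integral rounding of fractional vertex covers (cf. [NT]). For $t\in(0,\frac12)$, round $f_i$ to $0$ if $f_i\le t$, to $1$ if $f_i\ge1-t$, and to $\frac12$ otherwise. This preserves the edge inequalities, and the average of the rounded value over $t$ is $f_i$. So for some $t$, the numbers $N_1$ and $N_{1/2}$ of sites rounded to $1$ and $\frac12$ satisfy
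$$N_1+\tfrac12N_{1/2}\le Z/4 .$$

At most $3N_1$ marked edges meet a site rounded to $1$. The remaining $M$ marked edges join sites rounded to $\frac12$.

If $M>0$, the convex hull of these edges has at least two extreme points. At an extreme point the edges point into an open half-plane, and there are at most two of them. Indeed, three would have consecutive directions, and the member of $\mathcal F$ containing the middle edge would contain one of the other two. Therefore $2M\le3N_{1/2}-2$.

In all cases $M\le3\lfloor N_{1/2}/2\rfloor$. Hence $d\le3(N_1+\lfloor N_{1/2}/2\rfloor)$, which gives $\lceil d/3\rceil\le Z/4$.

**Construction.** Fix $k\ge1$. Put $s_i=-1$ at the sites $(1,0),\dots,(k,0)$ and $s_i=1$ elsewhere. At these $k$ sites and at their neighbours off the horizontal axis, let $z_i$ be the first coordinate of $i$. Put $z_{(0,0)}=\frac32$, $z_{(k+1,0)}=k-\frac12$, and $z_i=0$ at all other sites. For small $\eta>0$ define
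$$u_i=s_i\,(\sin\eta z_i,\ 0,\ \cos\eta z_i).$$

Exactly $4k+2$ edges and $4k+2$ triangles carry both signs. In each such triangle, the value of $z$ at the vertex of minority sign lies strictly between the other two values. So no edge is antipodal, and the spins of each such triangle generate a plane as a cone. We may therefore give each of these triangles the charge $2\pi$ or $-2\pi$, independently. All other triangles are null. Thus
$$u\text{ admits every degree }|d|\le2k+1,\qquad H\to8(2k+1),\quad Z\to4k\quad(\eta\to0). \tag{5}$$

Every $d\ge0$ outside $\{1,2,4\}$ equals $3m$, $3m+5$ or $3m+7$ with $m\ge0$. Take $m$ distant copies with $k=1$, and in the last two cases one further copy with $k=2$ or $k=3$. The resulting field admits degree $d$, with $H\to8d$ and $Z\to4\lceil d/3\rceil$. ∎

From (5) we also get $\psi(2)\le36$ and $\psi(4)\le64$. In Sections 4–6 we prove the matching lower bounds and treat $d=1$.

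## 4. Three tools, and degree two

We will use the following elementary inequalities, the first for $g>0$ and the second for $g>1$:
$$|u_i-u_j|^2+g\rho_j^2\ge\frac g{g+1}\rho_i^2, \tag{6}$$
$$g\rho^2-(\rho+s)^2\ge-\frac g{g-1}s^2. \tag{7}$$
Since $|u_i-u_j|^2=4-|u_i+u_j|^2$ and $|u_i+u_j|\le y_i+\rho_j$, inequality (7) gives
$$|u_i-u_j|^2+g\rho_j^2\ge4-\frac g{g-1}y_i^2. \tag{8}$$

For a triangle $T=ijk$ put $\Sigma_T=|u_i+u_j+u_k+n|$.

**Lemma 8.** *Let $T=ijk$ be trapping, $w=u_i+u_j$, and $\Delta=-2w\cdot n=\rho_i^2+\rho_j^2-4$. Then:*

(a) $\Sigma_T\le2$;

(b) $\Sigma_T\le\rho_k+(y_i^2+y_j^2)^{1/2}$;

(c) $|w|^2\le2\Delta+4\rho_k^2$;

(d) *if $w\ne0$, then* $\operatorname{dist}(n,\operatorname{span}\{u_i,u_j\})\le\rho_k$.

*Proof.* Part (a) is (1). For the rest, write $z=t_iu_i+t_ju_j=-t_ku_k-t_nn$ with nonnegative coefficients, not all zero. If $z\ne0$, put $\xi=z/|z|$. If $z=0$, then either $u_k=-n$, and we put $\xi=u_i$, or $w=0$, and we put $\xi=-n$.

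A shortest arc lies in the closed ball having its chord as diameter. So in each case the unit vector $\xi$ lies in both balls with diameters $[u_i,u_j]$ and $[-u_k,-n]$. In particular
$$\xi\cdot w\ge\tfrac12|w|^2,\qquad|\xi+n|\le\rho_k .$$
The second inequality proves (d). Together they give $|w|^2\le\Delta+2|w|\rho_k\le\Delta+\frac12|w|^2+2\rho_k^2$, which is (c).

Since the two balls meet, $\Sigma_T\le|u_i-u_j|+\rho_k$. Also $\Sigma_T\le|w+2n|+\rho_k$. Part (b) follows from $|u_i-u_j|^2+|w+2n|^2=2(y_i^2+y_j^2)$. ∎

**An energy identity.** Let $\mathcal G\subset\mathcal F$, and let $k_i\le3$ be the number of members of $\mathcal G$ containing $i$. Call an edge *free* if it belongs to no member of $\mathcal G$. For each triangle, $2H_T+\sum_{i\in T}\rho_i^2=16-\Sigma_T^2$. Hence
$$E=12|\mathcal G|+\sum_{T\in\mathcal G}(4-\Sigma_T^2)+\sum_i(3-k_i)\rho_i^2+\sum_{ij\text{ free}}|u_i-u_j|^2. \tag{9}$$
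Every term is nonnegative, by Lemma 8(a). We call the coefficient of $\rho_i^2$ the *weight* of $i$.

**The exterior of an edge.** For adjacent sites $c,c'$, label the *ring* of their eight neighbours as follows.

```
      1     0     1'
   2     c     c'    2'
      3     4     3'
```

Put $W_0=W_4=\frac{13}3$, and $W_i=\frac{31}6$ at the other six ring sites. Call an edge *exterior* if it has an endpoint outside these ten sites.

**Lemma 9.** $\displaystyle 3\sum_{i\ne c,c'}\rho_i^2+\sum_{ij\text{ exterior}}|u_i-u_j|^2\ge\sum_{i\in\text{ring}}W_i\rho_i^2 .$

*Proof.* The sites at graph distance $m\ge1$ from $\{c,c'\}$ form a hexagonal shell. The first shell is the ring, whose non-corners are $0$ and $4$. A non-corner has two neighbours in the next shell, both non-corners. A corner has three, of which exactly one is a corner. For $m\ge2$, a non-corner has two neighbours in the previous shell and a corner has one.

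We eliminate the shells from the outside inwards, starting where $\rho=0$. Suppose that shell $m+1$ carries weights $\frac{13}3\ge4$ at non-corners and $\frac{31}6\ge5$ at corners. Apply (6) to the edges joining it to shell $m$, with $g=2$ at its non-corners and $g=5$ at its corners. Shell $m$ then carries weights $3+2\cdot\frac23=\frac{13}3$ and $3+2\cdot\frac23+\frac56=\frac{31}6$. ∎

**Proof that $\psi(2)\ge36$.** Let $\mathcal G$ consist of two members of $\mathcal F$. If their marked edges are disjoint, then $Z\ge8$ and $E\ge16+24=40$.

Otherwise the marked edges share a site $c$. Their other endpoints have weight $2$ and satisfy $\rho\ge y_c$. The two free edges at $c$ end at sites of weight $3$. By (9) and (8),
$$E\ge24+(4-y_c^2)+4y_c^2+2\bigl(4-\tfrac32y_c^2\bigr)=36.\qquad∎$$

## 5. Degree four

Suppose that $d=4$ and $E<64$. We derive a contradiction. By (9), $|\mathcal F|\in\{4,5\}$.

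### Step 1. Two sites $c,c'$ meet all marked edges

Suppose $|\mathcal F|=5$. Then (9) gives $\sum(3-k_i)\rho_i^2<4$, so every marked edge has an endpoint with $k_i=3$. One such site cannot meet five marked edges, and three would require at least $9-3=6$ triangles. So there are exactly two. They lie in a common member of $\mathcal F$, and are therefore adjacent.

Suppose $|\mathcal F|=4$. No three marked edges are pairwise disjoint, since otherwise $Z\ge12$ and $E\ge32+36$. If three marked edges bounded a triangle $T_0$, they would belong to the three neighbours of $T_0$, contradicting (N). So the four marked edges form a bipartite graph with no matching of size three. By König's theorem, two sites cover them.

We choose the cover $\{c,c'\}$ adjacent whenever this is possible. Write $y=y_c$ and $y'=y_{c'}$.

### Step 2. The sites $c,c'$ are not adjacent

Here $|\mathcal F|=4$, and each member contains exactly one of $c,c'$. We use (9) with $\mathcal G=\mathcal F$. Up to symmetry there are two cases.

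*Case $(k_c,k_{c'})=(1,3)$.* Let $cb$ be the marked edge at $c$. By the choice of cover, $b$ is not adjacent to $c'$, so $k_b=1$. The eight free edges at $c$ and $b$ end at seven sites, each of weight at least $2$. One of these sites receives two of the edges. Apply (6) with $g=1$ on those two edges and $g=2$ on the other six. This gives
$$E\ge48+\bigl(2+3\cdot\tfrac23+\tfrac12\bigr)(\rho_c^2+\rho_b^2)\ge66 .$$

*Case $(k_c,k_{c'})=(2,2)$.* Apply (6) with $g=1$ to the four free edges at $c$ and $c'$. If $r_i$ is the number of neighbours of $i$ in $\{c,c'\}$, we obtain
$$E\ge64-2y^2-2y'^2+\sum_{i\ne c,c'}(3-r_i)\rho_i^2 .$$
If a marked edge at $c$ ends at a site with $r_i=1$, that site contributes at least $2y^2$. Otherwise the two marked edges at $c$ end at the two common neighbours of $c$ and $c'$, which together contribute at least $2y^2$.

The same holds for $c'$. The second alternative cannot hold for both $c$ and $c'$, because the two common neighbours would then be an adjacent cover. So no site is used twice, and $E\ge64$.

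### Step 3. The sites $c,c'$ are adjacent

Every member of $\mathcal F$ contains $c$ or $c'$, so all exterior edges are free. By Lemma 9, we still have a lower bound for $E$ if in (9) we keep only the ten labelled sites and give each ring site the weight $W_i-k_i$.

Call a member of $\mathcal F$ *private* if it contains only one of $c,c'$. Each of $c,c'$ lies in at most two private members, and at most one member contains both.

**Case A: each of $c,c'$ lies in two private members.** Let $\mathcal G$ consist of these four triangles. Split $W_0$ and $W_4$ equally between $c$ and $c'$. On the side of $c$, the sites $0,4$ then have weight $\frac{13}6$ and the sites $1,2,3$ have weight $\frac{31}6$, reduced by $1$ if the site lies in one of the two triangles at $c$.

Exactly one site $x\in\{0,2,4\}$ lies in neither triangle, and $cx$ is free. Each triangle contains a ring site with $\rho\ge y$. We add the terms of these two sites, the term $\rho_c^2=4-y^2$, and the bound (8) for $cx$.

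- If $x=2$, the sum is at least $8+\bigl(\frac73-1-\frac{31}{25}\bigr)y^2\ge8$.
- If $x\in\{0,4\}$, one of the two triangles avoids $0$ and $4$. The sum is at least $8+\bigl(\frac{25}6-1-\frac{13}7\bigr)y^2\ge8$.

The side of $c'$ also contributes at least $8$, so $E\ge64$.

**Case B: the remaining case.** After relabelling,
$$\mathcal F=\bigl\{\{c,c',4\},\ \{c',0,1'\},\ \{c',2',3'\},\ T\bigr\},\qquad T=\{c,l,l+1\},\quad l\in\{0,1,2\}.$$
Take $\mathcal G=\mathcal F$ and put $g_i=W_i-k_i$. Then $g_4=\frac{10}3$. We have $g_0=\frac73$ if $0\in T$, and $g_0=\frac{10}3$ otherwise. For $i\in\{1,2,3\}$ we have $g_i=\frac{25}6$ if $i\in T$, and $g_i=\frac{31}6$ otherwise.

The free edges at $c$ end in the two-element set $P=\{0,1,2,3\}\setminus T$. One of the sites $2',3'$ has $\rho\ge y'$, and both have weight $\frac{25}6$. With $\Sigma=\Sigma_{\{c,c',4\}}$ we obtain
$$E-64\ \ge\ \tfrac{25}6y'^2-y^2-\Sigma^2+\sum_{i=0}^4g_i\rho_i^2-\sum_{i\in P}|u_c+u_i|^2+\sum_{\text{free ring edges}}|u_i-u_j|^2. \tag{10}$$
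Lemma 8(b), (7) and (8) give
$$g_4\rho_4^2-\Sigma^2\ge-\tfrac{10}7(y^2+y'^2), \tag{11}$$
$$g_i\rho_i^2-|u_c+u_i|^2\ge\begin{cases}-\frac{10}7y^2,&i=0\in P,\\[2pt]-\frac{31}{25}y^2,&i\in P\setminus\{0\}.\end{cases} \tag{12}$$
Let $cb$ be the marked edge of $T$, so that $\rho_b\ge y$.

*Subcase $b=0$.* All three neighbours of the triangle $\{c,c',0\}$ belong to $\mathcal F$, and $c0$ is marked. By (N), $\min(\rho_c,\rho_0)\le y'$. Since $c0$ is heavy, $\min(y_0,y_c)\le y'$.

The lattice reflection that fixes $c'$ and exchanges $c$ with $0$ preserves $\mathcal F$, the edge $c0$ and the set $\{2',3'\}$. So (10)–(12) hold for the reflected labelling too, and we may assume $y\le y'$. Since $P=\{2,3\}$,
$$E-64\ge\bigl(\tfrac{25}6-1-\tfrac{20}7+\tfrac73-\tfrac{62}{25}\bigr)y^2\ge0 .$$

In the other subcases $b\in\{1,2,3\}$. Write $T=\{c,b,t\}$ and $\{t,x\}=\{b-1,b+1\}$. The ring edge $bx$ is free. With $w=u_c+u_b$ and $\Delta=-2w\cdot n$, Lemma 8(c) gives
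$$|u_b-u_x|^2-|u_c+u_x|^2=-2w\cdot u_x\ge\Delta-\tfrac12|w|^2-2\rho_x^2\ge-2\rho_t^2-2\rho_x^2. \tag{13}$$
Note that $g_t,g_x\ge2$.

*Subcase $b\in\{1,2\}$.* Here $x\in P$. Use (13) for $x$, (12) for the other element of $P$, and (11). Then
$$E-64\ge\bigl(\tfrac{25}6-\tfrac{10}7\bigr)y'^2+\bigl(\tfrac{25}6-1-\tfrac{20}7\bigr)y^2\ge0 .$$

*Subcase $b=3$.* Here $t=2$, $x=4$ and $P=\{0,1\}$. From $\Sigma\le|u_c+u_4|+y'$ and $|u_c+u_4|\le y+\rho_4$ we get
$$|u_c+u_4|^2-\Sigma^2\ge-y'^2-2y'(y+\rho_4).$$
Combine this with (10), (12) and (13). Since $\frac{25}6-1-\frac{10}7-\frac{31}{25}>\frac49$,
$$E-64\ge\tfrac49y^2+\tfrac43\rho_4^2+\tfrac{19}6y'^2-2y'(y+\rho_4)\ge\bigl(\tfrac{19}6-\tfrac94-\tfrac34\bigr)y'^2\ge0 .$$

Every case contradicts $E<64$. Hence $\psi(4)=64$. ∎

## 6. Degree one

Write $u^\theta_i=(\sin\theta_i,0,\cos\theta_i)$, so that $\beta=\inf_\Theta E(u^\theta)$.

### Step 1. Bounds on $\beta$

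For $\theta\in\Theta$ the ring sites $0,4$ carry the spin $n$. The terms of $E$ involving only $c,c',0,4$ sum to $24$.

Take $\theta=\phi$ at $1,2,3$, $\theta=-\phi$ at $1',2',3'$, and $\theta=0$ outside the ten labelled sites. The energy is
$$24+2\bigl[3(2-2\sin\phi)+20(2-2\cos\phi)\bigr].$$
Minimizing in $\phi$ gives $\beta\le116-4\sqrt{409}<35.11$.

For the lower bound, use Lemma 9 and keep the ring edges at $0$ and $4$. Each of the six other ring sites contributes at least $2-2\rho+W\rho^2\ge2-1/W$. Here $W=\frac{31}6$ at $2,2'$, and $W=\frac{37}6$ at the remaining four. Thus $\beta\ge36-\frac{12}{31}-\frac{24}{37}>34.96$.

### Step 2. $\psi(1)\le\beta$

Let $\theta\in\Theta$ and let $s<1$ be close to $1$. Multiply $\theta$ by $1/s$ at $c,c'$ and by $s$ elsewhere. The resulting field has no antipodal edge. The spins of each of the two triangles containing $cc'$ generate a plane as a cone. In every other triangle the angles lie in an interval of length less than $\pi$, so that triangle is null. Hence the field admits degree $1$. Let $s\to1$.

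### Step 3. A field with $u_c=-u_{c'}$ has $E\ge\beta$

On the closed half-plane containing $c$, define $\theta_i\in[0,\pi/2]$ by
$$\sin\theta_i=\tfrac12|u_i-u_{i^*}|,\qquad\cos\theta_i=\tfrac12|u_i+u_{i^*}|,$$
and extend it as an odd function. Then $\theta\in\Theta$. For an edge $ij$ in this half-plane, the reverse triangle inequality and the parallelogram law give
$$|u^\theta_i-u^\theta_j|^2\le\tfrac12\bigl(|u_i-u_j|^2+|u_{i^*}-u_{j^*}|^2\bigr).$$
The edges crossing the bisector have the form $ii^*$, and their energy is unchanged. Finally, $2\cos\theta_i\ge(u_i+u_{i^*})\cdot n$. Thus $E(u)\ge E(u^\theta)\ge\beta$.

### Step 4. Reduction to an antipodal edge

Let $u$ admit degree $1$. We must show $E\ge\beta$, so we may assume $E<35.2$. By Lemma 7, after a lattice symmetry, $\{c,c',0\}$ is trapping and $cc'$ is heavy. Put
$$w=u_c+u_{c'},\quad\Delta=-2w\cdot n\ge0,\quad\alpha=u_c\cdot n,\quad\alpha'=u_{c'}\cdot n,\quad v_j=u_j-n .$$
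By Step 3 we may assume $w\ne0$.

Let $V$ and $V'$ be the sums of $v_j$ over the five ring neighbours of $c$ and of $c'$. Let $E_{\rm out}$ be the sum of the terms of $E$ that involve neither $c$ nor $c'$. Since $|u_c-u_j|^2=\rho_c^2-2u_c\cdot v_j$,
$$E=36+8\Delta-|w|^2-2u_c\cdot V-2u_{c'}\cdot V'+E_{\rm out}. \tag{14}$$
Replace $(u_c,u_{c'})$ by $(a,-a)$, where $a$ is a unit vector with $a\cdot(V-V')=|V-V'|$. The new energy is $\tilde E=36-2|V-V'|+E_{\rm out}$, and $\tilde E\ge\beta$ by Step 3. Moreover,
$$E-\tilde E\ge8\Delta-|w|\bigl(|w|+|V+V'|\bigr). \tag{15}$$
It remains to show that the right side is nonnegative.

Insert $E_{\rm out}\ge\sum W_j\rho_j^2$ (Lemma 9) in (14) and estimate site by site.

- **Site $0$.** Squaring Lemma 8(a) gives $|w|^2+2w\cdot v_0\le2\Delta+\rho_0^2$. So $\frac{13}3\rho_0^2-|w|^2-2w\cdot v_0\ge\frac{10}3\rho_0^2-2\Delta$.
- **Site $4$.** By Lemma 8(c), $\frac{13}3\rho_4^2-2w\cdot v_4\ge-\frac3{13}|w|^2\ge-\frac6{13}\Delta-\frac{12}{13}\rho_0^2$.
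- **Sites $j=1,2,3$.** Since $v_j\cdot n=-\rho_j^2/2$,
$$\tfrac{31}6\rho_j^2-2u_c\cdot v_j\ge\bigl(\tfrac{31}6+\alpha\bigr)\rho_j^2-2\sqrt{1-\alpha^2}\,\rho_j\ge-\tfrac6{25}(1-\alpha^2).$$
The same bound holds at $1',2',3'$ with $\alpha'$.

Summing, we find
$$E\ge36-\tfrac{36}{25}+\tfrac65\,\Xi,\qquad\Xi:=\Delta+2\rho_0^2+\tfrac12(\alpha^2+\alpha'^2).$$
Hence $\Xi<\frac59$. By Lemma 8(c), $|w|^2\le2\Xi$, so $|w|<1.1$.

The unit vectors $e_1=w/|w|$ and $e_2=(u_c-u_{c'})/|u_c-u_{c'}|$ are orthogonal. We have $(1-\frac14|w|^2)(e_2\cdot n)^2=\frac14(\alpha-\alpha')^2$, and therefore
$$(e_2\cdot n)^2\le\tfrac12(\alpha^2+\alpha'^2)+\tfrac14|w|^2\le\tfrac12(\alpha^2+\alpha'^2)+\tfrac12\Delta+\rho_0^2 .$$
Lemma 8(d) now gives
$$(e_1\cdot n)^2\ge1-\rho_0^2-(e_2\cdot n)^2\ge1-\Xi>\tfrac49 .$$
Thus $8\Delta=16|w||e_1\cdot n|>\frac{32}3|w|$.

Finally, $E_{\rm out}\le E-3(\rho_c^2+\rho_{c'}^2)<24$. By Cauchy–Schwarz and Lemma 9,
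$$|V+V'|^2\le14\sum_{\rm ring}\rho_j^2\le14\cdot\tfrac3{13}\cdot24<81 .$$
Since $1.1+9<\frac{32}3$, the right side of (15) is positive. So $\psi(1)=\beta$, and Theorem 1 is proved. ∎

## 7. Proof of Theorem 4

We use two classical results.

- **Concentration of Jacobians** ([BCL, Appendix E]; see also [Li]). Let $U_k:\mathbb R^2\to\mathbb S^2$ equal $n$ outside a fixed ball, have bounded Dirichlet energy, and converge to $v$ in $L^2_{\rm loc}$. Then along a subsequence $q(U_k)\,dx$ converges weakly\* to $q(v)\,dx+4\pi\sum d_l\delta_{x_l}$, a finite sum with $d_l\in\mathbb Z$.
- **Density** [SU]. In two dimensions, smooth sphere-valued maps are strongly dense in the sphere-valued $H^1$ maps. The approximation is by mollification followed by the projection $\Pi(z)=z/|z|$.

Below, $C$ is independent of $\varepsilon$, $r$ and $\delta$.

### Compactness

Let $(u_\varepsilon,\mu_\varepsilon)\in X_\varepsilon$ have bounded energy. Following the strategy of [BCK], we build a sphere-valued interpolant $U_\varepsilon$. On each edge $e$ it parametrizes $\gamma_e$ with constant speed.

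For each triangle $T$, choose $o_T\in\mathbb S^2$ such that its three arcs and $S_T$ lie in the hemisphere $\{p\cdot o_T\ge0\}$. If $H_T<1$, we can and do take $o_T$ to be one of its spins. With $b_T$ the barycentre, put
$$U_\varepsilon\bigl((1-t)b_T+tx\bigr)=\Pi\bigl((1-t)o_T+tU_\varepsilon(x)\bigr),\qquad x\in\partial T,\ 0\le t\le1 .$$
The argument of $\Pi$ has norm at least $1/\sqrt2$. Hence on $T$,
$$\varepsilon|\nabla U_\varepsilon|+|U_\varepsilon-\hat u_\varepsilon|\le C\sqrt{H_T}.$$
The functions $p\mapsto\deg(U_\varepsilon,T,p)$ and $\sigma_T1_{S_T}$ have the same jumps, and both vanish on $\{p\cdot o_T<0\}$. So they agree almost everywhere, and $\int_Tq(U_\varepsilon)=A_T$.

There are at most $H/4$ antipodal edges, so all regions have diameter $O(\varepsilon)$. Hence $q(U_\varepsilon)\,dx-\mu_\varepsilon\to0$ weakly\*.

Put $E_T=H_T+\frac{h_\varepsilon}6\sum_{i\in T}\rho_i^2$, so that $\sum_TE_T=H+h_\varepsilon Z$. A direct computation for the first term and convexity for the second give
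$$E_T\ge\int_T\Bigl(\sqrt3\,|\nabla\hat u_\varepsilon|^2+\frac{2h_\varepsilon}{\sqrt3\,\varepsilon^2}|\hat u_\varepsilon-n|^2\Bigr)dx. \tag{16}$$
Thus $\hat u_\varepsilon-n$ is bounded in $H_0^1(\Omega)$. Along a subsequence, $\hat u_\varepsilon$ and $U_\varepsilon$ converge in $L^2$ to the same sphere-valued map $v$, and $v\equiv n$ if $\lambda=\infty$. The concentration theorem gives the required form of the limit charge.

### Lower bound

Let $(u_\varepsilon,\mu_\varepsilon)\to(v,\mu)$ with bounded energy. Let $\nu_\varepsilon$ spread the mass $E_T$ uniformly over each $T$. Along a subsequence realizing the lower limit of the energies, $\nu_\varepsilon\to\nu$ weakly\* in $\mathbb R^2$.

By (16) and weak lower semicontinuity, $\nu$ dominates the integrand of $\mathcal E$. By Lemma 5, $|\mu|\le\frac\pi2\nu$. It suffices to prove that $\nu(\{x_0\})\ge\psi_h(d)$ whenever $x_0\in\Omega$ and $\mu(\{x_0\})=4\pi d$.

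All balls below are centred at $x_0$. Fix a small $\delta>0$, and then $r$ with $\bar B_{6r}\subset\Omega$ and $\nu(\bar B_{6r}\setminus\{x_0\})<\delta$. For small $\varepsilon$,
$$\nu_\varepsilon(B_{6r}\setminus B_{r/4})<\delta,\qquad\nu_\varepsilon(B_{6r})<\nu(\{x_0\})+\delta .$$

Write $u=u_\varepsilon$. Consider the regular lattice hexagons with side in $[r,2r]$, centred at a site nearest to $x_0$. Their boundaries are disjoint and lie in $B_{3r}\setminus B_{3r/4}$. There are at least $r/(2\varepsilon)$ of them, each with at most $12r/\varepsilon$ edges. On one such boundary $\Lambda$ we have $\sum|u_i-u_j|^2\le2\delta\varepsilon/r$. By Cauchy–Schwarz, the oscillation of $u$ on $\Lambda$ is at most $\sqrt{24\delta}$.

If $h=0$, let $p$ be a spin on $\Lambda$. If $h>0$, let $p=n$, and note that $h_\varepsilon\rho_i^2\le\delta$ on $\Lambda$. In both cases $|u_i-p|\le\eta:=C\sqrt\delta$ on $\Lambda$.

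Let $\tau$ be the nearest-point projection of $\mathbb R^3$ onto $\{|z|\le\eta\}$. Let $\chi$ be a cutoff equal to $1$ on $B_{3r}$ and to $0$ outside $B_{5r}$, with $|\nabla\chi|\le1/r$. Define $\tilde u=u$ inside $\Lambda$, and
$$\tilde u_i=\Pi\bigl(p+\chi(i)\,\tau(u_i-p)\bigr)$$
on and outside $\Lambda$. Then $\tilde u=u$ on $\Lambda$. On and outside $\Lambda$ we have
$$|\tilde u_i-\tilde u_j|\le C\bigl(|u_i-u_j|+\eta\varepsilon/r\bigr)\ \text{ for edges }ij,\qquad|\tilde u_i-p|\le2|u_i-p| .$$
Since $\tilde u=p$ outside $B_{5r}$, the triangles outside $\Lambda$ contribute at most $C\delta$ to $H(\tilde u)+hZ(\tilde u)$. The second term is omitted when $h=0$.

In particular, $\tilde u$ has no antipodal edge on or outside $\Lambda$. So the regions inside $\Lambda$ are unchanged, and we keep their charges. Let $\varphi$ be a continuous cutoff equal to $1$ on $B_{r/2}$ and supported in $B_{3r/4}$. By Lemma 5, the total charge of $\tilde u$ is
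$$\int\varphi\,d\mu_\varepsilon+O(\delta)=4\pi d+O(\delta)+o(1).$$
It lies in $4\pi\mathbb Z$, so it equals $4\pi d$ for small $\delta$ and $\varepsilon$.

If $h=0$, rotate all spins so that $p=n$. In either case we obtain a competitor for $\psi_h(d)$, and
$$\psi_h(d)\le(1+o(1))\,\nu_\varepsilon(B_{6r})+C\delta .$$
Letting $\varepsilon\to0$ and then $\delta\to0$ gives $\psi_h(d)\le\nu(\{x_0\})$.

### Upper bound

Let $(v,\mu)\in X$. Suppose first that $v$ is smooth and equals $n$ near $\partial\Omega$ and near every $x_l$. This covers the case $\lambda=\infty$.

Sample $v$ on $\varepsilon\mathcal L$. The energies converge to the integral in $\mathcal E$. By (4), $A_T=\int_Tq(v)+O(\varepsilon^3)$, so the charges converge to $q(v)\,dx$. For each $l$, fix a spin field admitting degree $d_l$ with $H+hZ\le\psi_h(d_l)+\delta$, and insert its rescaled copy at a site nearest to $x_l$. The resulting pairs converge to $(v,\mu)$, and their limiting energy is at most $\mathcal E(v,\mu)+N\delta$.

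For $\lambda<\infty$, such maps $v$ are dense in the strong $H^1$ topology. Since $\Omega$ is Lipschitz, we can first move the support of $v-n$ into $\Omega$ by diffeomorphisms converging to the identity, and then apply [SU]. Next we make the smooth map constant on $B_r(x_l)$ by precomposing with a map that collapses this ball to its centre. Finally we join $v(x_l)$ to $n$ along a geodesic, as a function of $\log|x-x_l|$ on $r^2<|x-x_l|<r$. The last two changes have squared $H^1$ norm $O(1/|\log r|)$.

Under strong $H^1$ convergence, the integral in $\mathcal E$ converges and $q(v)$ converges in $L^1$. All charges involved have bounded mass by Lemma 5, so their weak\* convergence is metrizable. A diagonal argument completes the proof. ∎
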